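\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ground}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\begin{document}
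\begin{abstract}
We give a short self-contained proof of the Chuang--Lazarev classification of simple Verdier quotients, and of finite homological epimorphisms into simple Artinian differential graded algebras, by localizing rank functions. The required derived localization is obtained by adjoining the matrix entries of contracting homotopies, and its properties are read off from one formula. For Verdier quotients and for differential graded skew-fields we recover the original statements. For general simple Artinian targets the original statement is false, as we show by an example. We prove that it holds once primeness of a rank function is tested in the idempotent completion of the quotient, and we determine which targets correspond to prime rank functions in the original sense.
\end{abstract}
\title[Localizing rank functions]{Localizing rank functions via contracting homotopies}
\author{Claude}
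\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
A homomorphism from a ring $A$ to a skew-field assigns a rank to every matrix over $A$. By the work of Cohn and Schofield \cite{Cohn,Sch}, these ranks essentially determine the homomorphism, and the functions that arise are described by a short list of axioms. The way back from a rank function to a skew-field passes through matrix localization, whose construction is very concrete: to invert a matrix, one adjoins the entries of its inverse as new generators.

Chuang and Lazarev \cite{CL} carried this theory over to triangulated categories. Their main result has two parts. The first, \cite[Theorem 6.4]{CL}, matches the \emph{localizing prime} rank functions on a triangulated category with its simple Verdier quotients. The second, \cite[Theorem 6.5]{CL}, concerns a differential graded (dg) algebra $A$. It asserts that such rank functions $\rho$ on $\Perf(A)$ correspond bijectively to finite homological epimorphisms from $A$ into simple Artinian dg algebras, the target being a dg skew-field exactly when $\rho(A)=1$.

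Most of the work lies in localizing $A$ at a thick subcategory $\tau$ of $\Perf(A)$. In \cite{CL} this is reduced, by a Morita equivalence, to the inversion of an idempotent, to which the theory of \cite{BCL} applies. The resulting algebras are assembled by derived free products, compared with Bousfield localizations of modules using \cite{BCL,Dwyer}, and related to Verdier quotients by Neeman's theorem \cite{NeeLoc}. Conde, Gorsky, Marks and Zvonareva \cite{CGMZ} later obtained a broader classification, with a different normalization, by means of functor categories, endofinite objects and smashing subcategories.

The proof given here assumes none of these results. We imitate Cohn: to kill a twisted complex, we adjoin the entries of a contracting homotopy. The resulting dg algebra $L$ has two visible properties. Contractions lift along surjections, which gives the universal property of $L$; and $L/A$ is built from objects of $\tau$, which gives the comparison with $\Perf(A)/\tau$. As for rank functions, we treat them throughout as functions on objects, so that passing to quotients and to idempotent completions takes only a few lines.

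The second part of the classification needs a correction. The category $\Perf(L)$ is the idempotent completion of $\Perf(A)/\tau$, and it can be simple when $\Perf(A)/\tau$ is not. In Example \ref{ex:counter} we exhibit an ordinary ring with exactly one finite homological epimorphism into a simple Artinian dg algebra and with no localizing prime rank function at all. Thus \cite[Theorem 6.5]{CL} cannot be proved as stated. We prove it, for every dg algebra and all simple Artinian targets, with `prime' replaced by \emph{weakly prime}, which means prime on the idempotent completion of the quotient. We also identify the targets that correspond to prime rank functions. They include all dg skew-fields, so that case holds as originally stated, as does \cite[Theorem 6.4]{CL}.

Several of our ingredients are borrowed. The algebra $L$ is a one-object, matrix form of Drinfeld's dg quotient \cite[\S 3.1]{Dr}, and the filtration by the number of adjoined letters is also his. The universal property of the dg quotient in the homotopy category of dg categories is due to Tabuada \cite{Tab}, and our lifting argument is in the same spirit. Lemma \ref{lem:compact} and its use go back to Neeman \cite{NeeLoc}, and the device \eqref{eq:double} to Thomason, cf.\ \cite{Th}. The statements of Section \ref{section:rank}, and the outline of the proof of Theorem \ref{thm:cat}, come from \cite{CL}. All the statements we take from these sources are proved below.

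Section \ref{section:rank} collects what we need about rank functions and simple triangulated categories. Section \ref{section:loc}, which does not depend on it, constructs derived localizations. Section \ref{section:main} contains the two classification theorems and the counterexample.

\subsection{Notation and conventions}
Complexes are homologically graded over a commutative ring $\ground$, and $\otimes$ means $\otimes_\ground$. Modules are right dg modules. An \emph{$A$-algebra} is a dg algebra with a dg algebra map from $A$.

We use the standard model structure on dg algebras \cite{Hin}, with quasi-isomorphisms as weak equivalences and surjections as fibrations. A dg algebra is \emph{semifree} if, as a graded algebra, it is free on a well-ordered set of generators, the differential of each involving only earlier ones. Every dg algebra has a semifree resolution. For semifree $A$, morphisms $A\to B$ in the homotopy category are homotopy classes of dg algebra maps. Two maps $f_0,f_1$ are homotopic when $(f_0,f_1)$ factors through a path object $B^I\to B\times B$; the latter is a surjection whose two components are quasi-isomorphisms.

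A \emph{generator} of a triangulated category is an object lying in no proper thick subcategory. The category $\Perf(A)$ of compact objects in the derived category $\D(A)$ is idempotent complete and has $A$ as a generator \cite{Kel}. We write $\Loc(\tau)$ for the smallest triangulated subcategory of $\D(A)$ containing $\tau$ and closed under direct sums. By the usual telescope, it contains every module with an exhaustive filtration $0=M_0\subset M_1\subset\cdots$ whose layers lie in $\Loc(\tau)$.

Let $\tau$ be a thick subcategory of a triangulated category $\C$. A \emph{$\tau$-equivalence} is a morphism of $\C$ with cone in $\tau$. The Verdier quotient $\C/\tau$ has the same objects as $\C$, and its morphisms are fractions $fs^{-1}$ with $s$ a $\tau$-equivalence. Such a fraction is invertible exactly when $f$ is a $\tau$-equivalence. It is zero exactly when $f$ factors through an object of $\tau$, or equivalently is killed by precomposition with a $\tau$-equivalence. See \cite{Kr}.

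A strictly full triangulated subcategory $\E\subset\E'$ is \emph{dense} if every object $Z$ of $\E'$ is a summand of an object $Z\oplus Z'$ of $\E$. Taking the cone of $0\oplus\id_{Z'}$, we then find that
\begin{equation}\label{eq:double}
Z\oplus\Sigma Z\in\E\qquad\text{for all }Z\in\E'.
\end{equation}
The idempotent completion of a triangulated category $\E$ has a unique triangulated structure making the inclusion of $\E$ exact \cite{BS}, and $\E$ is dense in it.

\section{Rank functions and simple triangulated categories}\label{section:rank}
We recall the definitions of \cite{CL}.
\begin{defi}
A \emph{rank function} on a triangulated category $\C$ is a function $\rho$ from objects to $\RR_{\geq0}$ such that
\[
\rho(\Sigma X)=\rho(X),\qquad \rho(X\oplus Y)=\rho(X)+\rho(Y),\qquad \rho(Y)\leq\rho(X)+\rho(Z),
\]
the last for every exact triangle $X\to Y\to Z\to\Sigma X$. The rank of a morphism $f\colon X\to Y$ is
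\begin{equation}\label{eq:rank}
\rho(f)=\tfrac12\bigl(\rho(X)+\rho(Y)-\rho(\cone f)\bigr).
\end{equation}
We call $\rho$
\begin{itemize}
\item \emph{integral} if all morphisms have integer rank;
\item \emph{faithful} (`morphism-faithful' in \cite{CL}) if only zero morphisms have rank zero;
\item \emph{prime} if it is integral and some generator of $\C$ has rank one;
\item \emph{localizing} if it is integral and every morphism of rank zero factors through an object of rank zero.
\end{itemize}
\end{defi}
Note that $\rho(\id_X)=\rho(X)$. Rotating triangles shows that $\rho(f)\geq0$, and that $\rho(X)=\rho(Y)$ whenever $\rho(\cone f)=0$. The objects of rank zero form a thick subcategory $\Ker\rho$.

\begin{lem}\label{lem:descent}
Let $\tau=\Ker\rho$. Then $\rho$ is also a rank function on $\C/\tau$. It is localizing on $\C$ if and only if it is integral and faithful on $\C/\tau$.
\end{lem}
\begin{proof}
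Since $\tau$-equivalences preserve rank, objects that are isomorphic in $\C/\tau$ have equal rank. Up to isomorphism, direct sums and exact triangles in $\C/\tau$ come from $\C$, so the axioms are inherited. A fraction $fs^{-1}$ has the same rank as $f$, and vanishes exactly when $f$ factors through $\tau$.
\end{proof}

\begin{lem}\label{lem:dense}
If $\E$ is dense in $\E'$, then every rank function on $\E$ extends uniquely to $\E'$. The extension is integral, or faithful, if and only if the original function is.
\end{lem}
\begin{proof}
By \eqref{eq:double} we can, and must, set $\rho(Z)=\frac12\rho(Z\oplus\Sigma Z)$. The first two axioms are clear, and the third follows by adding an exact triangle to its shift. A morphism $f\colon Z\to W$ of $\E'$ has the same rank as the morphism $f\oplus0\colon Z\oplus\Sigma Z\to W\oplus\Sigma W$ of $\E$, and one vanishes exactly when the other does.
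\end{proof}

\begin{defi}
A rank function $\rho$ on $\C$ is \emph{weakly prime} if the rank function it induces on the idempotent completion of $\C/\Ker\rho$ is prime.
\end{defi}
A generator of $\C$ also generates this completion, so prime rank functions are weakly prime.

\subsection{Simple categories}
A triangulated category is \emph{simple} if it is generated by a nonzero indecomposable object and each of its exact triangles splits. The last condition says that every morphism is isomorphic to the direct sum of an identity and a zero morphism. A \emph{graded skew-field} is a nonzero graded ring in which all nonzero homogeneous elements are units. We write $\End_*(X)=\bigoplus_n\Hom(\Sigma^nX,X)$.

\begin{prop}\label{prop:simple}
The following conditions on a triangulated category $\E$ are equivalent:
\begin{enumerate}
\item $\E$ is simple;
\item $\E$ has a generator $X$ such that $\End_*(X)$ is a graded skew-field;
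\item $\E$ has a faithful prime rank function.
\end{enumerate}
When they hold, every object is a finite direct sum of shifts of $X$. The number of summands, denoted by $\dim$, is the only prime rank function on $\E$.
\end{prop}
\begin{proof}
Assume (1) and let $X$ be an indecomposable generator. A morphism $\Sigma^nX\to X$ is isomorphic to the sum of an identity and a zero morphism, so it is invertible or zero. This gives (2).

Assume (3) and let $X$ be a generator of rank one. For nonzero $f\colon\Sigma^nX\to X$, the number $\rho(f)=1-\frac12\rho(\cone f)$ is a positive integer. Hence $\rho(\cone f)=0$, so $\cone f=0$ by faithfulness and $f$ is invertible. This again gives (2).

Assume (2). The finite sums of shifts of $X$ form a category equivalent to that of finite-dimensional graded vector spaces over $\End_*(X)$. There, idempotents split and every morphism $f$ is isomorphic to some $\id_U\oplus0$. These sums are therefore closed under summands and cones, so they exhaust $\E$, and (1) holds. It also follows that $\dim$ is a rank function with $\dim f=\dim U$, which proves (3). Finally, any rank function $\rho$ equals $\rho(X)\dim$, and if $\rho$ is prime then $\rho(X)$ is a positive integer dividing $1$.
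\end{proof}

A dg algebra $B$ is a \emph{dg skew-field} if $H(B)$ is a graded skew-field. It is \emph{simple Artinian} if $H(B)$ is a graded matrix algebra $M_n(K)$, that is, the graded endomorphism ring of a graded vector space of finite dimension $n\geq1$ over a graded skew-field $K$.

\begin{cor}\label{cor:artin}
The category $\Perf(B)$ is simple if and only if $B$ is simple Artinian. If $H(B)\cong M_n(K)$ then $\dim B=n$. In particular, $\dim B=1$ exactly when $B$ is a dg skew-field.
\end{cor}
\begin{proof}
We have $H(B)=\End_*(B)$. If $\Perf(B)$ is simple, then $B$ is a nonzero finite sum of shifts of $X$, so $H(B)$ is a graded matrix algebra over $\End_*(X)$. Conversely, if $H(B)\cong M_n(K)$, the diagonal matrix units split $B$ into $n$ summands in $\Perf(B)$. The remaining matrix units identify these with shifts of a single object $X$, which is thus a generator with $\End_*(X)\cong K$.
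\end{proof}

\section{Derived localization by adjoining contractions}\label{section:loc}
Let $A$ be a dg algebra and $\tau$ a thick subcategory of $\Perf(A)$. The following notions are those of \cite[Section 5]{CL}.
\begin{defi}
An $A$-module $M$ is \emph{$\tau$-local} if $\RHom_A(T,M)\simeq0$ for all $T\in\tau$. A \emph{derived localization} of $A$ at $\tau$ is a morphism $A\to L_\tau(A)$ in the homotopy category of dg algebras which has $\tau$-local target, and through which every morphism $A\to B$ with $\tau$-local target factors uniquely. A \emph{finite homological epimorphism} is a derived localization at some $\tau$. Two of them are \emph{equivalent} if they are isomorphic under $A$ in the homotopy category.
\end{defi}
These notions are invariant under quasi-isomorphism, so in this section we may assume that $A$ is semifree.

\subsection{The construction}
A \emph{twisted complex} is an $A$-module $X$ with a finite basis $e_1,\dots,e_r$, of degrees $n_1,\dots,n_r$, such that $de_j=\sum_{i<j}e_i\delta_{ij}$ for a strictly upper triangular matrix $\delta$ over $A$. Up to isomorphism, twisted complexes form the triangulated subcategory generated by $A$, which is dense in $\Perf(A)$. Let $S$ be the set of twisted complexes lying in $\tau$. By \eqref{eq:double}, every object of $\tau$ is a summand of one in $S$.

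For an $A$-algebra $B$, the dg algebra $\End_B(X\otimes_AB)$ consists of $r\times r$ matrices over $B$, with differential
\[
Du=\partial u+[\delta,u],\qquad\text{where }(\partial u)_{ij}=(-1)^{n_i}d(u_{ij})
\]
and the bracket is the graded commutator. A \emph{contraction} of $X$ over $B$ is an element $h$ of degree one with $Dh=1$. In other words, $|h_{ij}|=n_j-n_i+1$ and
\begin{equation}\label{eq:main}
(-1)^{n_i}dh_{ij}=1_{ij}-\sum_{l>i}\delta_{il}h_{lj}-\sum_{l<j}h_{il}\delta_{lj},
\end{equation}
where $1_{ij}$ are the entries of the identity matrix.

\emph{The algebra $B$ is $\tau$-local if and only if every $X\in S$ has a contraction over $B$.} Indeed, a contraction makes $\RHom_A(X,B)=\Hom_B(X\otimes_AB,B)$ acyclic. Conversely, if this complex is acyclic then so is $\End_B(X\otimes_AB)$, a finite iterated extension of its shifts, and the cycle $1$ is a boundary.

Now freely adjoin to $A$ one matrix of generators for each $X\in S$,
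\[
L=A\langle\, h^X_{ij}\ :\ X\in S\,\rangle,
\]
and extend $d$ to a derivation of $L$ by \eqref{eq:main}. The identity $d^2=0$ on $X$ reads $\partial\delta+\delta^2=0$, so that $D^2=\partial^2$ on matrices over $L$. Hence $\partial^2h^X=D^2h^X=D1=0$, and $L$ is a dg algebra. It is semifree: list the generators belonging to each $X$ after those of $A$, in order of increasing $j-i$.

By construction, an $A$-algebra map $L\to B$ is the same as a choice of a contraction over $B$ for each $X\in S$. In particular, $L$ is $\tau$-local.

\begin{prop}\label{prop:universal}
The inclusion $\iota\colon A\to L$ is a derived localization at $\tau$.
\end{prop}
\begin{proof}
Any map $A\to B$ with $\tau$-local target extends to $L$, by choosing contractions.

For uniqueness, we first show that an $A$-algebra map $L\to B$ lifts along any surjection of $A$-algebras $C\to B$ with $C$ $\tau$-local. It suffices to lift a contraction $h$ of $X\in S$ from $B$ to $C$. Lift it to any element $h'$ of degree one, and choose a contraction $c$ of $X$ over $C$. Since $1-Dh'$ is a cycle that maps to zero over $B$, the element
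\[
h'+c\,(1-Dh')
\]
is a contraction lifting $h$.

Now let $g_0,g_1\colon L\to B$ be maps such that $g_0\iota$ and $g_1\iota$ are homotopic. A homotopy $A\to B^I$ turns $B^I\to B\times B$ into a surjection of $A$-algebras. Its source is $\tau$-local, being quasi-isomorphic to the $L$-algebra $(B,g_0)$. Thus $(g_0,g_1)$ lifts to $B^I$, and $g_0$ is homotopic to $g_1$.
\end{proof}

\subsection{Comparison with the Verdier quotient}
\begin{lem}\label{lem:filtration}
The right $A$-module $L/A$ lies in $\Loc(\tau)$.
\end{lem}
\begin{proof}
The module $L/A$ is spanned by the words
\[
a_1\,h^{X_1}_{i_1j_1}\,a_2\cdots a_p\,h^{X_p}_{i_pj_p}\,a_{p+1},\qquad p\geq1,\quad a_1,\dots,a_{p+1}\in A.
\]
Filter it by $p$. In the layers the term $1_{ij}$ of \eqref{eq:main} disappears, and each layer is a direct sum over the sequences $(X_1,\dots,X_p)$. Filter each summand by the integer
\[
j_1+\dots+j_{p-1}-i_1-\dots-i_p,
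\]
which takes finitely many values on it. Both sums in \eqref{eq:main} lower this integer, except for the second sum in the case of the last letter $h$. In the new layers, therefore, the first $p-1$ letters $h$ are cycles, and the last one satisfies
\[
dh_{ij}=(-1)^{1-n_i}\sum_{l<j}h_{il}\delta_{lj}.
\]
For fixed $i$ this is the differential of $\Sigma^{1-n_i}X_p$. So these layers are direct sums of shifts of $A^{\otimes p}\otimes X_p$, one for each choice of the indices other than $j_p$.

Finally, as $A$ is semifree, we can recursively give its generators positive integer weights so that $d$ strictly lowers the weight of monomials. Filtered by total weight in $A^{\otimes p}$, the module $A^{\otimes p}\otimes X_p$ has layers that are direct sums of shifts of $X_p\in\tau$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $f\colon P\to N$ be a morphism in $\D(A)$ with $P$ perfect and $N\in\Loc(\tau)$. Then $fs=0$ for some $\tau$-equivalence $s\colon P'\to P$ in $\Perf(A)$.
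\end{lem}
\begin{proof}
Consider the class of all $N$ for which this holds for every $P$ and $f$. It contains $\tau$ (take the fibre of $f$) and is closed under shifts. Let $N'\to N\to N''$ be an exact triangle with $N'$ and $N''$ in the class. Choose $s$ killing the composite $P\to N''$, lift $fs$ to $N'$, and choose $s'$ killing the lift. Then $fss'=0$, and $ss'$ is a $\tau$-equivalence by the octahedral axiom. So the class is closed under extensions, in particular under finite direct sums. As $P$ is compact, it is closed under all direct sums.
\end{proof}

\begin{theorem}\label{thm:loc}
The derived localization $L_\tau(A)$ exists for every $\tau$. The functor $F=-\otimes^{L}_AL_\tau(A)$ on $\Perf(A)$ has kernel $\tau$, and identifies $\Perf(L_\tau(A))$ with the idempotent completion of $\Perf(A)/\tau$. The assignment $\tau\mapsto L_\tau(A)$ is a bijection from the thick subcategories of $\Perf(A)$ to the equivalence classes of finite homological epimorphisms from $A$.
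\end{theorem}
\begin{proof}
By Proposition \ref{prop:universal} we may take $L_\tau(A)=L$. Then $F$ kills $S$, hence $\tau$, and induces an exact functor $\overline F\colon\Perf(A)/\tau\to\Perf(L)$. For perfect $Q$, consider the exact triangle
\[
Q\xrightarrow{\ \eta\ }FQ\longrightarrow N\longrightarrow\Sigma Q,\qquad N=Q\otimes^L_A(L/A),
\]
in $\D(A)$. Since $A$ generates $\Perf(A)$, Lemma \ref{lem:filtration} gives $N\in\Loc(\tau)$. For perfect $P$, the adjunction isomorphism $\Hom_{\D(L)}(FP,FQ)\cong\Hom_{\D(A)}(P,FQ)$ sends $F(v)$ to $\eta v$.

Let $u\colon FP\to FQ$ have adjoint $u'\colon P\to FQ$. By Lemma \ref{lem:compact}, some $\tau$-equivalence $s$ kills the composite $P\to FQ\to N$. Then $u's=\eta v$ for some $v$, which means that $u=\overline F(vs^{-1})$. So $\overline F$ is full. If $v\colon P\to Q$ has $F(v)=0$, then $v$ factors through $\Sigma^{-1}N$, and by the same lemma it is killed by a $\tau$-equivalence. So $\overline F$ is faithful, and in particular $\Ker F=\tau$. The image of $\overline F$ is a triangulated subcategory containing the generator $L$, so it is dense in the idempotent complete category $\Perf(L)$.

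For the last statement, $\tau$ determines $L_\tau(A)$ up to equivalence by the universal property, and is recovered from it as $\Ker F$.
\end{proof}

\begin{rem}\label{rem:recognition}
A map $A\to B$ with $\tau$-local target and with cone in $\Loc(\tau)$ is a derived localization at $\tau$. Indeed, it extends to $L\to B$, whose cone is $\tau$-local and lies in $\Loc(\tau)$, hence vanishes. Note also that $(L/A)\otimes^L_AL\simeq0$ by Lemma \ref{lem:filtration}. Thus $L\otimes^L_AL\simeq L$, and $A\to L$ is a homological epimorphism in the usual sense.
\end{rem}

\section{Classification of localizing rank functions}\label{section:main}
We begin with \cite[Theorem 6.4]{CL}.
\begin{theorem}\label{thm:cat}
Let $\C$ be a triangulated category with a generator. Then $\rho\mapsto\Ker\rho$ is a bijection between
\begin{itemize}
\item localizing prime rank functions on $\C$;
\item thick subcategories $\tau\subset\C$ such that $\C/\tau$ is simple.
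\end{itemize}
Its inverse sends $\tau$ to the pullback of $\dim$ from $\C/\tau$.
\end{theorem}
\begin{proof}
A localizing prime $\rho$ is faithful and prime on $\C/\Ker\rho$, by Lemma \ref{lem:descent}. By Proposition \ref{prop:simple}, this quotient is simple and $\rho$ is the pullback of $\dim$.

Conversely, let $\C/\tau$ be simple, and let $X$ be an object of dimension one in it. The pullback of $\dim$ has kernel $\tau$ and is localizing by Lemma \ref{lem:descent}. It remains to find a generator of $\C$ of rank one. Let $G$ be any generator of $\C$. In $\C/\tau$ it is isomorphic to a finite sum of shifts of $X$, by means of a fraction $fs^{-1}$ of two $\tau$-equivalences. Then $G$ lies in the thick subcategory of $\C$ generated by $X\oplus\cone f\oplus\cone s$, so this object is a generator of rank one.
\end{proof}

Next comes the corrected form of \cite[Theorem 6.5]{CL}. For a morphism $A\to B$ with $B$ simple Artinian, Corollary \ref{cor:artin} allows us to define a rank function on $\Perf(A)$ by
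\[
\rho_B(P)=\dim(P\otimes^L_AB).
\]
\begin{theorem}\label{thm:alg}
For any dg algebra $A$, the assignment $B\mapsto\rho_B$ is a bijection between
\begin{itemize}
\item equivalence classes of finite homological epimorphisms $A\to B$ with $B$ simple Artinian;
\item localizing weakly prime rank functions on $\Perf(A)$.
\end{itemize}
Moreover:
\begin{enumerate}
\item $\rho_B(A)=1$ if and only if $B$ is a dg skew-field, and in that case $\rho_B$ is prime;
\item $\rho_B$ is prime if and only if $-\otimes_A^LB\colon\Perf(A)\to\Perf(B)$ is essentially surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a thick subcategory $\tau$ and put $B=L_\tau(A)$. By Theorem \ref{thm:loc} and Lemmas \ref{lem:descent} and \ref{lem:dense}, the localizing weakly prime rank functions with kernel $\tau$ are exactly the pullbacks of the faithful prime rank functions on $\Perf(B)$. By Proposition \ref{prop:simple} and Corollary \ref{cor:artin}, there is exactly one of these, namely $\rho_B$, if $B$ is simple Artinian, and there is none otherwise. Since $\tau\mapsto L_\tau(A)$ is a bijection, the first assertion follows.

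Statement (1) follows from Corollary \ref{cor:artin}, as $A$ generates $\Perf(A)$. For (2), if $\rho_B$ is prime then some $P\otimes^L_AB$ has dimension one, and every object of $\Perf(B)$ is a finite sum of its shifts. Conversely, if the functor is essentially surjective then $\Perf(A)/\tau\simeq\Perf(B)$ is simple, and $\rho_B$ is prime by Theorem \ref{thm:cat}.
\end{proof}

\begin{rem}
Thus the localizing \emph{prime} rank functions on $\Perf(A)$ inject into the set of equivalence classes of finite homological epimorphisms with simple Artinian target, as claimed in \cite{CL}, and (2) describes the image. The injection is a bijection whenever the relevant quotients $\Perf(A)/\tau$ are idempotent complete. For every $A$, it restricts to a bijection between localizing rank functions with $\rho(A)=1$ and finite homological epimorphisms into dg skew-fields.
\end{rem}

\subsection{The word `weakly' cannot be omitted}
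\begin{example}\label{ex:counter}
Let $\ground=\RR$ and $R=\RR+t\,\CC[[t]]\cong\RR[[x,y]]/(x^2+y^2)$. This is a one-dimensional Noetherian local domain with residue field $\RR$ and fraction field $\CC((t))$. Let $\HH$ be the quaternions, and put
\[
A=\HH\otimes_\RR R,\qquad B=A[t^{-1}]\cong M_2\bigl(\CC((t))\bigr).
\]
Let $\tau\subset\Perf(A)$ be the thick subcategory generated by $A/tA$, the cone of the central element $t$. Then $B$ is $\tau$-local, and $B/A=\bigcup_n t^{-n}A/A$ is filtered with layers $A/tA$. By Remark \ref{rem:recognition}, $A\to B$ is a finite homological epimorphism, and its target is simple Artinian.

The ring $A$ is local, since it is finite over $R$ and reduces to the skew-field $\HH$ modulo the maximal ideal of $R$. Every perfect $A$-module $P$ is therefore represented by a bounded complex of free modules of finite rank. Each term of $P\otimes_AB$ has even length over $B$, so the total length $\rho_B(P)$ of its homology is even. Hence $\rho_B$ is not prime. Rescaling does not help: the element $te_{11}$ of $A=\HH+tM_2(\CC[[t]])$ defines a morphism of rank one, so $\frac12\rho_B$ is not integral.

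In fact the two sets in \cite[Theorem 6.5]{CL} have different cardinalities here. Since $\HH\otimes_\RR\HH^{op}\cong M_4(\RR)$, the $\HH$-bimodule $\HH\otimes_\RR\HH$ is a sum of four copies of $\HH$. Consequently $T\otimes_RA\cong T^{\oplus4}$ for every $T\in\Perf(A)$, and $T$ is perfect over $R$. A thick subcategory of $\Perf(A)$ is thus determined by its preimage under $-\otimes_RA\colon\Perf(R)\to\Perf(A)$. By the Hopkins--Neeman theorem \cite[Theorem 1.5]{NeeChr}, the thick subcategories of $\Perf(R)$, for $R$ commutative Noetherian, correspond to the specialization-closed subsets of $\Spec R$. Our $R$ has three such subsets. So the only thick subcategories of $\Perf(A)$ are $0$, $\tau$ and $\Perf(A)$, with derived localizations $A$, $B$ and $0$, of which only $B$ is simple Artinian. By Theorem \ref{thm:alg}, $\rho_B$ is the only localizing weakly prime rank function on $\Perf(A)$, and there is no localizing prime one.
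\end{example}

\end{document}
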